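\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\A{\mathcal A}
\def\T{\mathcal T}
\def\W{\mathcal W}
\def\Q{\mathcal Q}
\def\C{\mathcal C}
\def\E{\mathcal E}
\def\eps{\varepsilon}
\def\lc{\lesssim}

\begin{document}
\title{The exact type sets of spherical maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all subsets of the unit square that occur as the $L^p\to L^q$ type set of a spherical maximal operator $M_E$ on $\R^d$, $d\ge2$. Boundary points are included, and the dilation set $E\subset(0,\infty)$ is arbitrary. The type sets are convex $F_\sigma$ sets subject to explicit geometric conditions; on a strictly convex boundary arc any $F_\sigma$ subset can be prescribed. For $E\subset[1,2]$ we obtain the corresponding classification up to one point on the diagonal. This refines and extends the description, due to Roos and Seeger, of the closures of type sets for $E\subset[1,2]$.
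\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$ and write $\A_tf(x)$ for the mean of a Schwartz function $f$ over the sphere in $\R^d$ with center $x$ and radius $t$. For nonempty $E\subset(0,\infty)$ let
\[
M_Ef=\sup_{t\in E}|\A_tf|,\qquad
\T_E=\{(\tfrac1p,\tfrac1q)\in[0,1]^2:\|M_E\|_{p\to q}<\infty\}.
\]
We determine which subsets of the square are of the form $\T_E$.

To describe earlier work, let $\Q(\beta,\gamma)$, for $0\le\beta\le\gamma\le1$, be the convex hull of
\begin{gather*}
Q_1=(0,0),\qquad Q_{2,\beta}=(\tfrac{d-1}{d-1+\beta},\tfrac{d-1}{d-1+\beta}),\\
Q_{3,\beta}=(\tfrac{d-\beta}{d-\beta+1},\tfrac1{d-\beta+1}),\qquad
Q_{4,\gamma}=(\tfrac{d(d-1)}{d^2+2\gamma-1},\tfrac{d-1}{d^2+2\gamma-1}).
\end{gather*}
The two extreme cases are
\begin{equation}\label{extreme}
\T_{\{1\}}=\Q(0,0),\qquad \T_{[1,2]}=\Q(1,1)\setminus[Q_{2,1},Q_{3,1}].
\end{equation}
The first identity is due to Littman \cite{Lit}. The second combines work of Stein \cite{St}, Bourgain \cite{B86}, Schlag \cite{Sch}, Schlag and Sogge \cite{SS} and Lee \cite{Lee}, and was completed at $Q_{4,1}$ by Lee and Zhao \cite{LZ}. Building on \cite{SWW,AHRS}, Roos and Seeger \cite{RS} proved that the \emph{closures} of the sets $\T_E$ with $E\subset[1,2]$ are precisely the closed convex sets $\mathcal V$ with
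\begin{equation}\label{RSthm}
\Q(\beta,1)\subset\mathcal V\subset\Q(\beta,\beta)\quad\text{for some }\beta\in[0,1],
\end{equation}
and that $\beta$ is the upper Minkowski dimension $\dim_{\mathrm M}E$.

This theorem does not say which boundary points can belong to $\T_E$, and it does not cover radii of different magnitudes. Restricted weak type bounds at the vertices were proved in \cite{AHRS,LRZZ}. Exact type sets for $E\subset[1,2]$ and \emph{radial} functions in dimensions $d\ge3$ were found in \cite{BRS}; there the closure is always a triangle.

Our result is best stated in different coordinates. For $(\frac1p,\frac1q)\in\Q(0,0)\setminus\{Q_1\}$ put
\[
a=d-\tfrac qp,\qquad s=a+\min\{\tau,\tfrac\tau2\},\quad\text{where }\tau=(d-1)(q-1-\tfrac qp).
\]
The map $\Phi(\frac1p,\frac1q)=(a,s)$ is a homeomorphism onto the half-strip
\[
S=[0,d-1]\times[0,\infty).
\]
It sends the line of duality $q=p'$ to the line $s=a$, and it is projective on either side of that line. The diagonal $p=q$ becomes the edge $a=d-1$, and
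\[
\Phi(Q_{2,\beta})=(d-1,\beta),\qquad\Phi(Q_{3,\beta})=(\beta,\beta),\qquad\Phi(Q_{4,\gamma})=(0,\gamma).
\]
Thus $\T_{[1,2]}$ corresponds to $\{s\ge1\}\setminus\Sigma$, where $\Sigma=\{(a,1):1\le a\le d-1\}$. The line $q=\frac d{d-1}$ corresponds to
\[
H=\{(a,s)\in S:\ s=1-d(d-1-a)\};
\]
see Figure \ref{fig}. For $\W\subset\Q(0,0)$ let
\[
\W^*=\Phi(\W\setminus\{Q_1\})\cup\{(a,s)\in S:s\ge1\}.
\]

\begin{figure}[ht]
\begin{tikzpicture}[scale=3]
\fill[black!12] (0,1.25)--(0,.8) parabola bend (.35,.5) (2,.85)--(2,1.25)--cycle;
\draw (0,.8) parabola bend (.35,.5) (2,.85);
\draw[->] (0,0)--(2.2,0) node[below]{$a$};
\draw[->] (0,0)--(0,1.35) node[left]{$s$};
\draw (2,0) node[below]{$2$}--(2,1.25);
\draw[dashed] (0,0)--(1.25,1.25);
\draw[dotted] (0,1) node[left]{$1$}--(1,1);
\draw[very thick] (1,1)--(2,1) node[midway,above]{$\Sigma$};
\draw (1.667,0)--(2,1) node[pos=.3,left]{$H$};
\node at (.4,.8) {$\W^*$};
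\end{tikzpicture}
\caption{The half-strip $S$ and a set $\W^*$ for $d=3$.}\label{fig}
\end{figure}

\begin{thm}\label{thm:main}
Let $d\ge2$ and $\W\subset[0,1]^2$.

\textup{(i)} We have $\W=\T_E$ for some $E\subset(0,\infty)$ with $\inf E>0$ if and only if the following conditions hold.
\begin{itemize}
\item[\textup{(C1)}] $\W$ is a convex $F_\sigma$ set and $\T_{[1,2]}\subset\W\subset\T_{\{1\}}$.
\item[\textup{(C2)}] If $P_0,P_1\in\W^*$ do not both lie on $H$, then $[P_0,P_1]\subset\W^*$.
\item[\textup{(C3)}] If $(a,s)\in\W^*$ and $s\le a$, then $(s,s)\in\W^*$.
\end{itemize}

\textup{(ii)} We have $\W=\T_E$ for some $E\subset(0,\infty)$ with $\inf E=0$ if and only if $\W$ is convex and $[Q_1,Q_{2,1})\subset\W\subset[Q_1,Q_{2,0})$.
\end{thm}

In the setting of \cite{RS} the result reads as follows.

\begin{thm}\label{thm:local}
Let $d\ge2$.

\textup{(i)} If $E\subset[1,2]$ and $\beta=\dim_{\mathrm M}E$, then $\W=\T_E$ satisfies \textup{(C1)} and
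\begin{itemize}
\item[\textup{(L1)}] $\Q(\beta,1)\subset\overline\W\subset\Q(\beta,\beta)$ and $[Q_1,Q_{2,\beta})\subset\W$;
\item[\textup{(L2)}] if $\beta<1$ and $\W$ meets $[Q_{2,\beta},Q_{3,\beta}]\cup[Q_{3,\beta},Q_{4,\beta}]$, then $(Q_{2,\beta},Q_{3,\beta}]\subset\W$.
\end{itemize}
For $\beta\in\{0,1\}$ it also satisfies
\begin{itemize}
\item[\textup{(L3)}] if $\W$ meets $[Q_{2,\beta},Q_{3,\beta}]$, then $Q_{2,\beta}\in\W$.
\end{itemize}

\textup{(ii)} If $\W$ satisfies \textup{(C1)} and \textup{(L1)--(L3)} for some $\beta\in[0,1]$, then $\W=\T_E$ for some $E\subset[1,2]$.
\end{thm}

\begin{remarks}
(1) Every set $\mathcal V$ in \eqref{RSthm} is itself a type set. If $\partial\mathcal V$ contains a strictly convex open arc, then removing any $G_\delta$ subset of this arc gives another type set. For instance, $M_E$ can be bounded exactly at a prescribed countable dense set of points of the arc.

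(2) For $\inf E>0$ the closures of type sets correspond to the regions $\{s\ge\psi(a)\}$, where $\psi:[0,d-1]\to[0,1]$ is continuous, convex, and nondecreasing where $\psi(a)\le a$. The sets \eqref{RSthm} are those with nonincreasing $\psi$.

(3) Theorem \ref{thm:local} classifies the sets $\T_E\setminus\{Q_{2,\beta}\}$ for $E\subset[1,2]$, since adding $Q_{2,\beta}$ to a type set that violates (L3) produces a set satisfying all the conditions. We do not decide whether (L3) is necessary for $0<\beta<1$. This is the question from \cite[\S2.5]{RS} and \cite{RS2} whether $\sup_\delta\delta^\beta N(E,\delta)<\infty$ implies the strong type bound at $Q_{2,\beta}$. Theorem \ref{thm:main} does not depend on its answer.
\end{remarks}

The proofs require strong type estimates on the boundary. Let $N(E,\delta)$ be the least number of intervals of length $\delta$ covering $E$. For $E\subset[1,\infty)$, integers $k,j\ge0$ and $P=(a,s)\in S$ set
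\[
E_k=(2^{-k}E)\cap[1,2],\qquad
\omega_{k,j}(P)=2^{-kd(d-1-a)}\,2^{-js}N(E_k,2^{-j}).
\]
We also use the Assouad characteristic
\[
\chi_s(E)=\sup_{0<\delta\le|I|}(\delta/|I|)^sN(E\cap I,\delta),
\]
where $I$ ranges over intervals.

\begin{thm}\label{thm:end}
Let $P=(a,s)=\Phi(\frac1p,\frac1q)$ with $a<d-1$ and $s<1$.

\textup{(i)} If $s\le a$ and $E\subset[1,\infty)$, then
$\|M_E\|_{p\to q}^q\approx\sup_{l\in\Z}\sum_{j-k=l}\omega_{k,j}(P)$.

\textup{(ii)} If $E\subset[1,2]$, then $\|M_E\|_{p\to q}^q\lc\chi_s(E)$.

The implicit constants do not depend on $E$.
\end{thm}

For $\beta,\gamma<1$ this includes the strong type versions of the bounds at $Q_{3,\beta}$ and $Q_{4,\gamma}$ asked for in \cite[\S2.5]{RS}. As in \cite{LZ}, dyadic frequencies are summed by means of a gain in the interaction of high and low frequencies. For $s<1$ this gain has an elementary source: a thin spherical shell fills only a small part of a much larger ball. The idea of building $E$ from one Cantor type piece for each of countably many lines comes from \cite{RS}. Here the pieces are finite and the lines cut slightly into the prescribed set, which is what allows us to control individual boundary points.

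\subsection*{Summary of the paper}
\begin{itemize}[leftmargin=.5cm]
\item[--] \S\ref{sec:setup} collects lower bounds and fixed-time estimates.
\item[--] \S\ref{sec:sum} proves Theorem \ref{thm:end} and an estimate on $\Sigma$.
\item[--] \S\ref{sec:nec} shows that the conditions in Theorems \ref{thm:main} and \ref{thm:local} are necessary.
\item[--] \S\ref{sec:con} constructs dilation sets, and \S\ref{sec:suff} assembles them to prove sufficiency.
\end{itemize}

\subsection*{Notation}
We put $D=d-1$, $S_-=S\cap\{s\le a\}$, $S_+=S\cap\{s\ge a\}$ and $\Omega_E=\Phi(\T_E\setminus\{Q_1\})$. A point $P\in S$ is identified with its exponent pair, and $[T]_P=\|T\|_{p\to q}^q$. Implicit constants may depend on $d$ and the exponents.

\section{Setup and preliminary reductions}\label{sec:setup}

\subsection{Interpolation and scaling}
On each of $S_\pm$ the pair $(a,s)$ is an affine function of $(q/p,q)$. After linearizing suprema, the Riesz--Thorin theorem therefore shows that $P\mapsto\log[T]_P$ is convex on $S_+$ and on $S_-$ for all maximal operators $T$ below. Vertical lines in $S$ correspond to rays from $Q_1$, so interpolation with the $L^\infty$ bound shows that $[M_E]_{(a,s)}$ is nonincreasing in $s$. Moreover, $\Omega_{E\cup E'}=\Omega_E\cap\Omega_{E'}$ and
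\begin{equation}\label{scale}
[M_{RE}]_P=R^{-d(D-a)}[M_E]_P .
\end{equation}
On $S_-$ we have
\begin{equation}\label{ident}
s=1+Dq-dq/p,\qquad d(D-a)+s=D(q-1).
\end{equation}

If $\inf E>0$ we may rescale so that $E\subset[1,\infty)$. Then
\begin{equation}\label{sandwich}
\T_{[1,2]}\subset\T_E\subset\T_{\{1\}}.
\end{equation}
For $p<q$ the first inclusion follows by summing \eqref{scale} over dyadic blocks, and for $p=q$ it follows from \cite{St,B86}. Likewise $M_{\{2^k:k\ge0\}}$ is bounded at every point of $S$ except $(D,0)$, where for $p=q$ we use \cite{Cal}.

\subsection{Lower bounds}
\begin{lem}\label{lem:lower}
\textup{(i)} If $P\in S_-$ and $E\subset[1,\infty)$, then $\sum_{j-k=l}\omega_{k,j}(P)\lc[M_E]_P$ for all $l\in\Z$.

\textup{(ii)} If $P\in S_+$, $E\subset[1,2]$ and $0<\delta\le|I|\le1$, then $\delta^s|I|^{a-s}N(E\cap I,\delta)\lc[M_E]_P$.

\textup{(iii)} If $P\in S$ and $E\subset[1,\infty)$, then $\sup_{k,j}\omega_{k,j}(P)\lc[M_E]_P$.
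\end{lem}
\begin{proof}
Let $\rho=2^{-l}$ and let $f\ge0$ be a bump function at scale $\rho$ equal to $1$ on $B(0,3\rho)$. Then $\A_tf(x)\gtrsim(\rho/t)^D$ if $t\ge\rho$ and $||x|-t|\le\rho/2$. Hence
\[
\|M_Ef\|_q^q\gtrsim\sum_{k\ge\max(0,-l)}(\rho2^{-k})^{Dq}\,2^{kD}\rho\,N(E_k,2^{-k-l}).
\]
Dividing by $\|f\|_p^q\approx\rho^{dq/p}$ and using \eqref{ident} gives (i). Part (ii) is \cite[Lemma 5.1(i)]{RS} in our coordinates. Part (iii) follows from (i), (ii) and \eqref{scale}.
\end{proof}

\subsection{Dyadic decomposition}
Let $\Pi_l$, $l\in\Z$, be Littlewood--Paley operators with real radial multipliers supported in $\{2^{l-1}\le|\xi|\le2^{l+1}\}$ and $\sum_l\Pi_l=\mathrm{Id}$. Put $\Pi_{\le0}=\mathrm{Id}-\sum_{j\ge1}\Pi_j$ and $f_l=(\Pi_{l-1}+\Pi_l+\Pi_{l+1})f$. For $j\ge1$ and $1\le|t|\le2$ let
\[
V_{t,j}=2^{-jD/2}e^{it\sqrt{-\Delta}}\,\Pi_j,\qquad M_E^jf=\sup_{t\in E}|\A_t\Pi_jf|.
\]
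Then $V_{t,j}f=V_{t,j}f_j$ and $V_{t,j}^*=V_{-t,j}$. By stationary phase, the kernel of $V_{t,j}$ is $O_N(2^j(1+2^j||x|-|t||)^{-N})$ for every $N$.

Let $\phi_j(x)=2^{jd}(1+2^j|x|)^{-d-1}$. For $t\in[1,2]$ we have $|\A_t\Pi_{\le0}f|\lc\phi_0*|f|$. For real $f$ and $t,t'\in[1,2]$ with $|t-t'|\le2^{-j}$ we have
\begin{equation}\label{ptw}
|\A_t\Pi_jf|\lc\phi_j*|V_{t',j}f|.
\end{equation}
Indeed, the multiplier of $\A_t$ is $\sum_\pm b_\pm(t\xi)e^{\pm it|\xi|}$ with symbols $b_\pm$ of order $-D/2$. Smoothly localized to $|\xi|\approx2^j$, the multiplier $2^{jD/2}b_\pm(t\xi)e^{\pm i(t-t')|\xi|}$ has kernel $O(\phi_j)$. Finally $V_{-t',j}f=\overline{V_{t',j}f}$.

We measure local averages by the translation invariant norms
\[
\|G\|_{q,r,j}=\Big\|\Big(\int_{|y|\le1}|G(x+2^{-j}y)|^r\,dy\Big)^{1/r}\Big\|_{L^q(dx)}.
\]

\begin{lem}\label{lem:fixed}
Let $1\le p\le q\le\infty$ and $\kappa(p,q)=\min\{D-\frac dp+\frac1q,\ \frac dq-\frac1p\}$. For $1\le j\le j'$,
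\begin{align*}
\|V_{t,j}f\|_q&\lc2^{-j\kappa(p,q)}\|f\|_p,\\
\|V_{t,j'}f\|_{q,p,j}&\lc2^{-j'\kappa(p,q)}2^{-(j'-j)(\frac1p-\frac1q)}\|f\|_p.
\end{align*}
\end{lem}
\begin{proof}
For $p=q$, both bounds follow from the kernel estimate, Plancherel's theorem and interpolation. For $(p,q)=(1,\infty)$ they hold because the kernel of $V_{t,j'}$ is $O(2^{j'})$, while the average of its modulus over any ball of radius $2^{-j}$ is $O(2^j)$. Since $\kappa$ is affine on each segment joining $(\frac1p,\frac1q)=(1,0)$ to the diagonal, the lemma follows by interpolation of mixed norms \cite{BP}.
\end{proof}

Note that $\kappa(p,q)=\kappa(q',p')$, and that $\kappa(p,q)=\min\{a,s\}/q$ on $S$. With \eqref{ptw} we recover the bound
\begin{equation}\label{single}
[M_E^j]_P\lc2^{-js}N(E,2^{-j}),\qquad P\in S_-,\ E\subset[1,2].
\end{equation}

\section{Proof of Theorem \ref{thm:end}: Summing dyadic frequencies}\label{sec:sum}

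\subsection{High and low frequencies}
Let $1\le r<q<\infty$ and $\eps>0$. For nonnegative numbers $x_j$,
\begin{equation}\label{seq}
\Big(\sum_jx_j\Big)^q\lc_\eps\sum_{j\le j'}2^{\eps(j'-j)}x_j^{q-r}x_{j'}^r.
\end{equation}
To see this, assume that the sum is finite and let $x_i$ be the largest term. The pair $\{i,j\}$ contributes at least $2^{\eps|i-j|}x_j^q$ to the right-hand side. Now solve for $x_j$ and sum in $j$.

We shall also use
\begin{equation}\label{holder}
\int(\phi_j*|G|)^{q-r}(\phi_{j'}*|G'|)^r\,dx\lc\|G\|_q^{q-r}\|G'\|_{q,r,j}^r.
\end{equation}
For the proof, replace $x$ by $x+2^{-j}y$ and average over $|y|\le1$. The first factor changes only by a bounded factor, and the inequalities of H\"older and Minkowski apply.

\begin{lem}\label{lem:sum}
Let $E\subset[1,2]$, let $\E_j$ be maximal $2^{-j}$-separated subsets of $E$, and let $s<1$ and $1\le r<q<\infty$. Suppose that for $1\le j\le j'$ and all $f$,
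\begin{align}
\sum_{t\in\E_{j'}}\|V_{t,j}f\|_q^q&\le B_{j'}2^{(j'-j)s}\|f\|_p^q,\label{H1}\\
\sum_{t\in\E_{j'}}\|V_{t,j'}f\|_{q,r,j}^q&\le B_{j'}2^{-(j'-j)(\frac qr-1)}\|f\|_p^q.\label{H2}
\end{align}
Then, with $\eps=\frac12(1-s)(1-\frac rq)$,
\[
\|M_E(f-\Pi_{\le0}f)\|_q^q\lc\sum_{1\le j\le j'}2^{-\eps(j'-j)}B_{j'}\big(\|f_j\|_p^q+\|f_{j'}\|_p^q\big).
\]
\end{lem}
\begin{proof}
We may take $f$ real. Apply \eqref{seq} to $x_j=|\A_t\Pi_jf(x)|$. In the term $(j,j')$ choose a point of $\E_{j'}$ within $2^{-j'}$ of $t$ and use \eqref{ptw} for both factors. By \eqref{holder} the left-hand side is
\[
\lc\sum_{j\le j'}2^{\eps(j'-j)}\sum_{t\in\E_{j'}}\|V_{t,j}f_j\|_q^{q-r}\|V_{t,j'}f_{j'}\|_{q,r,j}^r.
\]
By H\"older's inequality and the hypotheses, the inner sum is at most
$B_{j'}2^{-2\eps(j'-j)}\|f_j\|_p^{q-r}\|f_{j'}\|_p^r$.
\end{proof}

\subsection{Proof of part (i)}
The lower bound is Lemma \ref{lem:lower}(i). Let $B$ be the supremum in the statement. We have
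\begin{equation}\label{blocks}
\|M_Ef\|_q^q\le\sum_{k\ge0}2^{kd}\|M_{E_k}[f(2^k\cdot)]\|_q^q .
\end{equation}
The terms with $\Pi_{\le0}$ contribute $\lc\sum_{E_k\ne\emptyset}2^{-kd(D-a)}\|f\|_p^q$. This is $\lc B\|f\|_p^q$, since the series is dominated by a geometric one with first term $\omega_{k,0}(P)\le B$.

If $q\ge2$ put $\tilde p=p$. If $q<2$ choose $\tilde p\in(p,q)$ close to $p$. In both cases $(\tilde p,q)$ corresponds to a point $\tilde P=(\tilde a,\tilde s)\in S_-$ with $\tilde s<1$. By \eqref{ident},
\[
\omega_{k,j}(\tilde P)=2^{-(j-k)\nu}\omega_{k,j}(P),\qquad \nu=dq(\tfrac1p-\tfrac1{\tilde p})\ge0.
\]
By Lemma \ref{lem:fixed}, the hypotheses of Lemma \ref{lem:sum} hold for $E_k$ at $\tilde P$, with $r=\tilde p$ and $B_j\approx2^{-j\tilde s}N(E_k,2^{-j})$. Rescale, put $l=j-k$ and $l'=j'-k$, and sum in $k$ first. The remaining part of \eqref{blocks} is then
\[
\lc B\sum_{l\le l'}2^{-\eps(l'-l)}2^{-l'\nu}\big(\|f_l\|_{\tilde p}^q+\|f_{l'}\|_{\tilde p}^q\big)
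\lc B\sum_{l\in\Z}2^{-l\nu}\|f_l\|_{\tilde p}^q .
\]
The last sum is $\lc\|f\|_p^q$. For $q\ge2$ this is the Littlewood--Paley estimate
\begin{equation}\label{LP}
\sum_l\|f_l\|_p^q\lc\|f\|_p^q,\qquad 1<p<\infty,\ q\ge\max\{p,2\}.
\end{equation}
For $q<2$ it follows from Jawerth's embedding $L^p\subset\dot B^{-d(1/p-1/\tilde p)}_{\tilde p,p}$, $1<p<\tilde p$; see \cite{Jaw}. \qed

\subsection{Proof of part (ii)}
For $s\le a$ the assertion follows from (i). By interpolation between $(0,s)$ and $(s,s)$ it remains to treat $a=0$, $0<s<1$. Then $q=dp$ and $q(1-\frac1p)=1+2s/D$.

\begin{lem}\label{lem:str}
For these exponents there is $r\in[1,q)$ with the following property. Let $A\ge1$, and suppose that $\E\subset[1,2]$ satisfies $\#(\E\cap I)\le A(2^j|I|)^s$ whenever $|I|\ge2^{-j}$. Then for $1\le i\le j$,
\[
\sum_{t\in\E}\|V_{t,j}f\|_q^q\lc A\|f\|_p^q,\qquad
\sum_{t\in\E}\|V_{t,j}f\|_{q,r,i}^q\lc A\,2^{-(j-i)(\frac qr-1)}\|f\|_p^q.
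\]
\end{lem}
\begin{proof}
List $\E$ in increasing order and split it according to the index modulo $\lceil A\rceil$. Each class $t_1<t_2<\cdots$ satisfies $2^j|t_m-t_n|\ge|m-n|^{1/s}$. It suffices to treat one class, with $A=1$. We claim that
\begin{equation}\label{str}
\Big(\sum_n\|V_{t_n,j}f\|_{q_0}^{q_0}\Big)^{1/q_0}\lc2^{j(\frac1{p_0}-\frac d{q_0})}\|f\|_{p_0}
\end{equation}
for some $q_0\in(2,q)$, with $p_0$ defined by $q_0(1-\frac1{p_0})=1+2s/D$.

If $d\ge3$ or $s<\frac12$, then $p<2$, and we take $p_0=2$ and $q_0=2+4s/D$. As in \cite{AHRS} we use $TT^*$. The dispersive estimate gives
\[
\|e^{i(t_m-t_n)\sqrt{-\Delta}}\Pi_j^2\|_{q_0'\to q_0}
\lc\frac{2^{jd(1-2/q_0)}}{(1+2^j|t_m-t_n|)^{2s/q_0}}
\lc\frac{2^{jd(1-2/q_0)}}{(1+|m-n|)^{2/q_0}},
\]
and \eqref{str} follows from the discrete Hardy--Littlewood--Sobolev inequality.

For $d=2$ and $\frac13<s\le1$, Lee, Roncal, Zhang and Zhao \cite[Proposition 2.1]{LRZZ} proved \eqref{str} for all $q_0>\frac83+2s$. Their estimate holds uniformly for $2^{-j}$-separated sets with $O((2^j|I|)^s)$ points in each interval of length $|I|\ge2^{-j}$. Since $q=3+2s$, this covers the remaining case.

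We have $(\frac1p,\frac1q)=(1-\theta)(1,0)+\theta(\frac1{p_0},\frac1{q_0})$ with $0<\theta<1$. Interpolating \eqref{str} with the two bounds of Lemma \ref{lem:fixed} at $(p,q)=(1,\infty)$ proves the lemma with $\frac1r=\frac1q+1-\theta$.
\end{proof}

For $j\le j'$ and $|I|\ge2^{-j}$ we have $\#(\E_{j'}\cap I)\le2\chi_s(E)2^{(j'-j)s}(2^j|I|)^s$. Hence Lemma \ref{lem:str} gives \eqref{H1} and \eqref{H2} with $B_{j'}\approx\chi_s(E)$. Lemma \ref{lem:sum} and \eqref{LP} complete the proof. \qed

\subsection{The segment $\Sigma$}
On $\Sigma$ we have $p=\frac d{d-1}\le q\le d$, and logarithmic factors matter. The lower bound in the next result is known from the radial theory \cite{SWW2,BRS}.

\begin{prop}\label{prop:log}
Let $d\ge3$, $p=\frac d{d-1}\le q\le d$, $E\subset[1,2]$ and $w_j=2^{-j}N(E,2^{-j})$. Then
\[
\sup_{j\ge1}j^{1/d}w_j^{1/q}\lc\|M_E\|_{p\to q}\lc\Big(\sum_{j\ge0}w_j^{d/q}\Big)^{1/d}.
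\]
\end{prop}
\begin{proof}
Let $f$ be a smoothed version of $\min\{|x|^{-D},2^{jD}\}$ on the unit ball. Then $\|f\|_p\approx j^{1/p}$, and $\A_tf(x)\gtrsim j$ for $||x|-t|\le2^{-j}$. This gives the lower bound.

For $q=p$ the upper bound is a case of the inequality
\[
\|M_E\|_{p\to p}\lc\Big(\sum_{j\ge0}\big[2^{-jD/p'}N(E,2^{-j})^{1/p}\big]^{p'}\Big)^{1/p'},\qquad1<p<2,
\]
of Seeger, Wainger and Wright \cite{SWW}; see also \cite[\S3]{RS2}.

Let $q>p$. By \eqref{ptw}, $\|M_E^jf\|_q\lc w_j^{1/q}\,2^{j/q}\sup_{1\le t\le2}\|V_{t,j}f\|_q$ for real $f$. By H\"older's inequality it suffices to show $\sum_j\|2^{j/q}V_{t_j,j}f\|_q^p\lc\|f\|_p^p$ for arbitrary $t_j\in[1,2]$. The dual statement is
\[
\Big\|\sum_jG_j\Big\|_{p'}^{p'}\lc\sum_j\|g_j\|_{q'}^{p'},\qquad G_j=2^{j/q}V_{-t_j,j}g_j.
\]
We have $|G_j|\lc\phi_j*|G_j|$ and $\kappa(q',p')=1/q$. Apply \eqref{seq} and \eqref{holder} with $(p',q')$ in place of $(q,r)$, followed by Lemma \ref{lem:fixed}. This bounds the left-hand side by a constant times
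\[
\sum_{j\le j'}2^{(\eps-1+q'/p')(j'-j)}\|g_j\|_{q'}^{p'-q'}\|g_{j'}\|_{q'}^{q'},
\]
which suffices for small $\eps$ because $q'<p'$.
\end{proof}

\section{Necessary conditions}\label{sec:nec}

Let $E\subset[1,\infty)$ and $\W=\T_E$. By Lemma \ref{lem:lower}(iii) and the bound $N(E_k,2^{-j})\le2^j$, the convex set
\[
\mathcal B=\{P\in S:\sup_{k,j}\omega_{k,j}(P)<\infty\}
\]
contains $\W^*$.

\subsection{Conditions (C1) and (C3)}
Convexity follows by interpolation, and the inclusions are \eqref{sandwich}. For a fixed Schwartz function $f\neq0$ and a finite set $F\subset E$, the ratio $\|M_Ff\|_q/\|f\|_p$ is continuous in $(\frac1p,\frac1q)$. Hence $\|M_E\|_{p\to q}$ is lower semicontinuous, and $\W$ is an $F_\sigma$ set.

If $(a,s)\in\W^*$ with $s<a$ and $s<1$, then $\omega_{k,j}(s,s)=2^{-kd(a-s)}\omega_{k,j}(a,s)\lc2^{-kd(a-s)}$. Theorem \ref{thm:end}(i) gives $(s,s)\in\Omega_E$. The other cases of (C3) are trivial.

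\subsection{Condition (C2)}
Let $P_i=(a_i,s_i)\in\W^*$, $i=0,1$, be distinct and not both on $H$. Let $P=(a,s)=(1-\theta)P_0+\theta P_1$ with $0<\theta<1$. We must show that $P\in\Omega_E$ if $s<1$. If $a=D$, this follows from monotonicity in $s$. Assume $a<D$.

\emph{Case 1: $P\in S_-$.} We use Theorem \ref{thm:end}(i). For fixed $l$,
\[
\omega_{k,k+l}(P_1)=\rho_k\,\omega_{k,k+l}(P_0),\qquad
\rho_k=2^{-l(s_1-s_0)}2^{k(d(a_1-a_0)-(s_1-s_0))}.
\]
Since $P_0,P_1\in\mathcal B$, we get $\omega_{k,k+l}(P)\lc\min\{\rho_k^\theta,\rho_k^{\theta-1}\}$. As in Bourgain's summation argument \cite{B85}, the sum over $k$ is bounded uniformly in $l$, unless $[P_0,P_1]$ has slope $d$.

In that case the segment is parallel to $H$; assume $s_0<s_1$. If it lies below $H$, then both endpoints are in $S_-\cap\{s<1\}$, hence in $\Omega_E$, and we interpolate. If it lies above $H$, then the segment from $P_0$ to $(D,1)$, which is contained in $\mathcal B$, passes strictly below $P$. Thus $\omega_{k,j}(P)\lc2^{-\eps j}$ for some $\eps>0$, and again $P\in\Omega_E$.

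\emph{Case 2: $P\notin S_-$.} Say $P_0\notin S_-$. Then $P_0\notin\Sigma$, so $P_0\in\Omega_E$. If also $P_1\notin S_-$, we interpolate in $S_+$. Otherwise $[P_0,P_1]$ meets the line $s=a$ in a point $(c,c)$, and we can interpolate as soon as $(c,c)\in\Omega_E$. For $c>1$ this holds by \eqref{sandwich}. For $c<1$ it holds by Case 1, or because $(c,c)=P_1$.

Suppose $c=1$, so that $a_0<s_0<1$. If $d\ge3$, Case 1 applied to $[P_0,(D,1)]$ gives a point of $\Omega_E$ directly below $(1,1)$, and hence $(1,1)\in\Omega_E$.

Finally let $d=2$, so that $(1,1)$ corresponds to $p=q=2$. Consider
\[
m_{k,j}(P)=2^{-2k(1-a)}[M_{E_k}^j]_P,\qquad\rho=2^{j(1-s_0)-2k(1-a_0)}.
\]
Since $P_0\in\Omega_E$, we have $m_{k,j}(P_0)\lc1$. Interpolating between the $L^1\to L^\infty$ bound $O(2^j)$ and the point $(a_0+1-s_0,1)\in\Omega_{[1,2]}$ gives $[M^j_{[1,2]}]_{P_0}\lc2^{j(1-s_0)}$, that is, $m_{k,j}(P_0)\lc\rho$. By \eqref{single} and $P_0\in\mathcal B$,
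\[
m_{k,j}(1,1)\lc2^{-j}N(E_k,2^{-j})\lc\min\{1,\rho^{-1}\}.
\]
As $\log m_{k,j}$ is convex on $S_+$, we obtain $m_{k,j}(P)^{1/q}\lc2^{-\eps|j-bk|}$ with $\eps>0$ and $b=2(1-a_0)/(1-s_0)>2$. By \eqref{blocks} and H\"older's inequality,
\[
\|M_Ef\|_q^q\lc\|f\|_p^q+\sum_{l\in\Z}\|f_l\|_p^q\sum_{k\ge0}2^{-\eps|l-(b-1)k|}.
\]
This is $\lc\|f\|_p^q$ by \eqref{LP}, which proves (C2).

\subsection{Sets accumulating at zero}
If $\inf E=0$, then \eqref{scale} rules out $p<q$, while $[Q_1,Q_{2,1})\subset\T_E$ by \cite{St,B86}. Testing on approximate identities shows that $\|M_F\|_{1\to1}\ge\#F$ for finite $F$. Hence $Q_{2,0}\notin\T_E$.

\subsection{Proof of Theorem \ref{thm:local}(i)}
Condition (L1) follows from \eqref{RSthm} and \eqref{single}. The broken line in (L2) is $\{s=\beta\}$. If $\Omega_E$ meets it, then $\sup_j2^{-j\beta}N(E,2^{-j})<\infty$ by Lemma \ref{lem:lower}(iii), and Theorem \ref{thm:end}(i) gives (L2). If $\beta=0$, this bound means that $E$ is finite, so (L3) holds.

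For $\beta=1$ and $d=2$, (L3) is trivial. For $\beta=1$ and $d\ge3$, boundedness at a point of $\Sigma$ implies $w_j\lc j^{-q/d}$ by Proposition \ref{prop:log}. Then $\sum_jw_j^{d/p}<\infty$ if $q>p$, and the same proposition gives $Q_{2,1}\in\T_E$. \qed

\section{Constructions of dilation sets}\label{sec:con}

\subsection{Convex $F_\sigma$ sets}
A \emph{cut} is a pair $(h,\eps)$, where $h$ is affine, $\eps>0$, and $h+\eps\le1$ on $[0,D]$. Its upper and lower regions are
\[
U=\{(a,s)\in S:s\ge h(a)+\eps\},\qquad L=\{(a,s)\in S:s\le h(a)-\eps\}.
\]

\begin{lem}\label{lem:cuts}
Let $\C$ be a convex $F_\sigma$ set with $\{s\ge1\}\subset\C\subsetneq S$. There is a sequence of cuts such that each point of $\C$ lies in $U_n$ for all large $n$, and each point of $S\setminus\C$ lies in $L_n$ for infinitely many $n$.
\end{lem}
\begin{proof}
Let $\Gamma\subset S$ be a compact convex set containing $[0,D]\times[1,2]$, and let $P\in S\setminus\Gamma$ have $s<1$. Since $P$ lies directly below a point of $\Gamma$, there is a cut with $\Gamma\subset U$ and with $P$ in the interior of $L$ relative to $S$. We say that this cut separates $P$ from $\Gamma$.

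Cover $S\setminus\overline\C$ by the lower regions of countably many cuts with $\overline\C\subset U$, and list each of these cuts infinitely often.

Next write $\C\cap\{s\le2\}=\bigcup_m\Gamma_m$ as an increasing union of compact convex sets containing $[0,D]\times[1,2]$. Let $X$ be the set of points of $\overline\C\cap\{s\le1\}$ that do not lie on an open segment contained in $\C$. Then $X\supset\overline\C\setminus\C$, and $\C\setminus\{P\}$ is convex for $P\in X$. Moreover $X$ is compact, because an open segment in the boundary of a planar convex set with nonempty interior is relatively open in that boundary. For $m,i\ge1$ let
\[
X_{m,i}=\{P\in X:2^{-i}\le\operatorname{dist}(P,\Gamma_m)\le2^{1-i}\}.
\]
Separate each $P\in X_{m,i}$ from the convex hull of $\Gamma_m\cup(\Gamma_i\setminus B(P,2^{-i}))$, where the ball is open. This hull is a compact subset of $\C\setminus\{P\}$. Finitely many of the resulting lower regions cover $X_{m,i}$, and we add the corresponding cuts to our list.

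A point of $\overline\C\setminus\C$ lies in some $X_{m,i}$ for every $m$, and hence in infinitely many lower regions. Now let $P'\in\Gamma_{m_0}$. All cuts chosen for an index $m$ with $P'\in\Gamma_m$ have $P'\in U$. For each of the finitely many other $m$, the same is true once $i\ge m_0$ and $3\cdot2^{-i}\le\operatorname{dist}(P',\Gamma_m)$, since then $|P-P'|\ge2^{-i}$ for all $P\in X_{m,i}$. Points with $s\ge1$ lie in every upper region.
\end{proof}

\subsection{A finite set for each cut}
Let $(h,\eps)$ be a cut with $h$ nonconstant, and suppose that $\gamma=\max_{[0,D]}h$ satisfies $0<\gamma<1-\eps$. Put
\[
K=\{(a,s)\in U:\ s\le1,\ (\min\{a,s\},s)\in U\}.
\]

\begin{lem}\label{lem:block}
Let $n\ge1$. There are $R\in\{2^k:k\ge0\}$, an arbitrarily small $\eta>0$, and a finite set $F\subset[1+\eta,1+2\eta]$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] For $P\in L$ we have $[M_{RF}]_P\ge c_Pn$, where $c_P>0$ depends only on $P$ and $d$.
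\item[\textup{(ii)}] The operator $Tf=\sup_{t\in RF}|\A_tf-\A_Rf|$ has norm at most $2^{-n}$ on $K$ if $h$ is increasing, and on $K\cap\{a\ge1/n\}$ if $h$ is decreasing.
\item[\textup{(iii)}] If $h$ is decreasing, then $R=1$ and $\chi_\gamma(F)\le8$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathfrak C_m\subset[0,1]$ consist of the left endpoints of the $2^m$ intervals in the $m$th generation of the Cantor set with ratio $2^{-1/\gamma}$. Put $\lambda=2^{m/\gamma}$ and $F=1+\eta+\eta\,\mathfrak C_m$, where $\eta=\eta_m\to0$ is chosen below. Then $F$ has $\lambda^\gamma$ points and is $\eta/\lambda$-separated. Counting Cantor intervals gives
\begin{equation}\label{cantor}
N(F\cap I,\delta)\le\min\{8(|I|/\delta)^\gamma,\lambda^\gamma\},\qquad|I|\ge\delta.
\end{equation}
The regions in (ii) are unions of at most two convex polygons, one in each of $S_\pm$. By interpolation it suffices to show that $[T]_P\to0$ as $m\to\infty$ for each fixed $P$ in them. We use the following observation: if $a>0$ and $s'<s\le1$, then
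\begin{equation}\label{shrink}
\sup_m[M_F]_{(a,s')}<\infty\ \Longrightarrow\ \Big[\sup_{t\in F}|\A_t-\A_1|\Big]_{(a,s)}\to0.
\end{equation}
Indeed, $\sum_j\|M^j_{[1,2]}\|_{p\to q}<\infty$ at $(a,2)$ by \cite[Corollary 2.2]{RS}, and each dyadic piece of the difference has norm $O_j(\eta)$. This gives convergence to zero at $(a,2)$, and we interpolate along the vertical line.

\emph{Decreasing $h$.} Write $h(a)=\gamma-\mu a$ and $\beta=\gamma/(1+\mu)$, so that $h(\beta)=\beta$. Take $R=1$ and $\eta=\lambda^{-\mu}$. Apply Lemma \ref{lem:lower} with $\delta\approx\eta/\lambda$ and $I=[1+\eta,1+2\eta]$. It gives $[M_F]_P\gtrsim\lambda^{h(a)-s}$ on $S_+$, and $[M_F]_P\gtrsim\lambda^{h(s)-s}\ge\lambda^{h(a)-s}$ on $S_-$. On $L$ these bounds are at least $\lambda^\eps$, so (i) holds for large $m$.

Since $\lambda^\gamma=(\eta/\lambda)^{-\beta}$, \eqref{cantor} implies $N(F,\delta)\lc\delta^{-\beta}$ uniformly in $m$. By Theorem \ref{thm:end}, $M_F$ is uniformly bounded at $(0,\gamma)$ and at $(a,\beta)$ for $\beta\le a<D$. By interpolation the same holds on the graph of $h$ over $[0,\beta]$. By \eqref{single} it also holds at $(D,s')$ for $\beta<s'\le1$. Points of $K$ satisfy $s>\max\{h(a),\beta\}$, so \eqref{shrink} gives (ii).

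\emph{Increasing $h$.} Write $h(a)=\gamma-\mu(D-a)$. Take $\eta=1/m$, and choose $R$ with $\lambda^\mu\le R^d<2^d\lambda^\mu$. For $P\in L$, Lemma \ref{lem:lower}(iii) gives
\[
[M_{RF}]_P\gtrsim R^{-d(D-a)}(\eta/\lambda)^s\lambda^\gamma\gtrsim m^{-1}\lambda^{h(a)-s}\ge m^{-1}\lambda^\eps,
\]
which proves (i) for large $m$. By \eqref{cantor}, $\chi_s(F)\lc\lambda^{(\gamma-s)_+}$. For $P\in K$ with $a<D$, Theorem \ref{thm:end}(ii) and \eqref{scale} therefore give
\[
[M_{RF}]_P\lc\lambda^{-\mu(D-a)+(\gamma-s)_+}\to0;
\]
for $s=1$ we also use monotonicity in $s$. Since $[\A_R]_P\to0$ as well, $[T]_P\to0$. If $P\in K$ and $a=D$, then $s>\gamma$ and the norm is independent of $R$. Here $[T]_P\to0$ by \eqref{cantor}, \eqref{single} and \eqref{shrink}.
\end{proof}

\subsection{The main construction}
\begin{prop}\label{prop:main}
Let $\C$ be a convex $F_\sigma$ set with $\{s\ge1\}\subset\C\subset S$, and suppose that $(s,s)\in\C$ whenever $(a,s)\in\C$ and $s\le a$. Then $\C=\Omega_E$ for some $E\subset[1,\infty)$. If in addition $(D,s)\in\C$ whenever $(a,s)\in\C$, one can take $E\subset[1,2]$.
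\end{prop}
\begin{proof}
If $(D,0)\in\C$, then $\C=S$ and we take $E=\{1\}$. Otherwise choose cuts $(h_n,\eps_n)$ as in Lemma \ref{lem:cuts}, and discard those with $L_n=\emptyset$. Under the additional hypothesis, replace each increasing $h_n$ by the constant $h_n(D)$. Then replace each constant $h_n$ by $h_n-\eps_na/(2D)$, and halve all $\eps_n$. These changes preserve the conclusion of Lemma \ref{lem:cuts}, and now Lemma \ref{lem:block} applies to each cut. It provides $R_n,F_n,T_n$, and we arrange that $\eta_{n+1}\le\eta_n/4$.

Let $E=\bigcup_nR_nF_n=E^+\cup E^-$, where $E^+$ and $E^-$ collect the indices with increasing and decreasing $h_n$, respectively. Then $E^-\subset[1,2]$, and $E^+$ is empty under the additional hypothesis. By Lemma \ref{lem:block}(i), $\Omega_E\subset\C$.

Conversely, let $P=(a,s)\in\C$. By \eqref{sandwich} we may assume $s\le1$ and $P\ne(0,1)$. Since $(\min\{a,s\},s)\in\C$, we have $P\in K_n$ for all large $n$. Each $T_n$ is bounded at $P$ because $F_n$ is finite. From
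\[
M_{E^\pm}f\le\sup_{k\ge0}|\A_{2^k}f|+\sum_{n:\ \pm h_n'>0}T_nf
\]
we see that $M_{E^+}$ is bounded at $P$, and that $M_{E^-}$ is bounded at $P$ if $a>0$.

It remains to treat $E^-$ at $P=(0,s)$ with $s<1$. For all but finitely many decreasing $h_n$ we have $0<\gamma_n=h_n(0)<s$. If $s=0$, then $E^-$ is finite. If $s>0$, then $\chi_s(F_n)\lc1$ for all pieces of $E^-$. Let $\delta\le|I|$. The pieces with $\eta_n\le\delta$ are covered by two intervals of length $\delta$. At most two pieces with $\eta_n>|I|$ meet $I$. The remaining pieces need $\lc\sum_{\eta_n\le|I|}(\eta_n/\delta)^s\lc(|I|/\delta)^s$ intervals. Hence $\chi_s(E^-)<\infty$, and Theorem \ref{thm:end}(ii) applies.
\end{proof}

\subsection{The exceptional segments}
\begin{lem}\label{lem:exc}
\textup{(i)} There is $E\subset[1,\infty)$ with $\Omega_E=S\setminus\{(D,s):s\le1\}$.

\textup{(ii)} Let $d\ge3$ and let $J\subset\Sigma$ be convex. There is $E\subset[1,\infty)$ with $\Omega_E\cap\Sigma=J$. If $J$ is empty or contains $(D,1)$, one can take $E\subset[1,2]$ with $\dim_{\mathrm M}E=1$.

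\textup{(iii)} Let $0\le s_*<1$, and let $J$ be $H\cap\{s\le s_*\}$ or $H\cap\{s<s_*\}$. There is $E\subset\N$ such that $\Omega_E$ contains all points strictly above $H$ and $\Omega_E\cap H\cap\{s<1\}=J$.
\end{lem}
\begin{proof}
(i) Take $E=\{2^k(1+i/k):0\le i<k\}$. For $p<q$ we sum the norms of the individual averages. For $p=q$, scaling and Fatou's lemma give $\|M_E\|_{p\to p}\ge\|M_{[1,2]}\|_{p\to p}$. Now use \eqref{extreme} and \eqref{sandwich}.

(ii) Let $p=\frac d{d-1}$ and parametrize $\Sigma$ by $q\in[p,d]$, so that $(D,1)$ corresponds to $q=p$. For $J=\emptyset$ take $E=[1,2]$. Any other $J$ is an intersection of two rays in $[p,d]$, and by taking unions it suffices to realize rays.

Let $q_0\in[p,d]$, and let $w(j)$ be $(j\log^2j)^{-q_0/d}$ or $(j/\log j)^{-q_0/d}$ for large $j$. Take a Cantor set $E\subset[1,2]$ whose $j$th generation has $2^j$ intervals of length $\approx2^{-j}w(j)$. Then $w_j\approx w(j)$ and $\dim_{\mathrm M}E=1$. By Proposition \ref{prop:log}, the two choices give $\{q\le q_0\}$ and $\{q<q_0\}$, respectively.

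By the same proposition, $F_m=\{1+i2^{-m}:0\le i<2^m\}$ satisfies $\|M_{F_m}\|_{p\to q}\approx m^{1/d}$. Let
\[
E=\bigcup_{k\ge1}2^kF_{m_k},\qquad m_k=\big\lceil\big(k^{\mp2}2^{kd(\frac1p-\frac1{q_0})}\big)^d\big\rceil .
\]
The $k$th block has norm $\approx2^{-kd(\frac1p-\frac1q)}m_k^{1/d}$. With the minus sign and $q_0>p$, these norms are summable for $q\ge q_0$ and unbounded otherwise. With the plus sign, they are summable for $q>q_0$ and unbounded otherwise.

(iii) By \eqref{scale}, $[M_\N]_P\le\sum_{t\in\N}[\A_t]_P<\infty$ if $d(D-a)>1$. Together with \eqref{sandwich} and convexity, this shows that $\T_\N$ contains all points of $\Q(0,0)$ with $q>\frac d{d-1}$. These are the points strictly above $H$.

For $P\in H$ and $\rho=2^{-l}$ we have
\[
\sum_{j-k=l}\omega_{k,j}(P)=\rho^s\sum_{k\ge0,\ 2^k\ge\rho}2^{-k}N(E\cap[2^k,2^{k+1}],\rho).
\]
For $G_n=2^n\N\cap[2^n,2^{n+m_n}]$ with $m_n\ge1$, this quantity is $\lc m_n\rho^s/\max\{2^n,\rho\}\le m_n2^{-n(1-s)}$, and it is $\gtrsim m_n2^{-n(1-s)}$ when $\rho=2^n$. By Theorem \ref{thm:end}(i), the set $E=\bigcup_nG_n$ has the required property if $m_n=\lceil n^{-2}2^{n(1-s_*)}\rceil$ in the first case, and $m_n=\lceil n2^{n(1-s_*)}\rceil$ in the second.
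\end{proof}

\section{Convex sets occurring as type sets}\label{sec:suff}

In this section $\Omega=\Phi(\W\setminus\{Q_1\})$. If (C1) holds, then $\W^*\setminus\Omega\subset\Sigma$. Moreover, since $\W$ is convex and contains $Q_1$, the set $\Omega$ contains every point lying directly above one of its points.

\subsection{Proof of Theorem \ref{thm:main}(i)}
Necessity was shown in \S\ref{sec:nec}. Assume (C1)--(C3).

\emph{Case 1: $\W^*$ is convex.} Proposition \ref{prop:main} gives $E'$ with $\Omega_{E'}=\W^*$. If $d\ge3$ and $\W^*=\{s\ge1\}$, we add to $E'$ the set from Lemma \ref{lem:exc}(ii) with $J=\Omega\cap\Sigma$.

Otherwise every point of $\Sigma\setminus\{(D,1)\}$ is interior to $\W^*$. It therefore lies above a point of $\Omega$, and belongs to $\Omega$. So either $\Omega=\W^*$ and we are done, or $\Omega=\W^*\setminus\{(D,1)\}$. In the latter case $\Omega$ contains no point $(D,s)$ with $s\le1$, and we add to $E'$ the set from Lemma \ref{lem:exc}(i).

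\emph{Case 2: $\W^*$ is not convex.} By (C2) and the convexity of $\W$, the set $\Omega\cap H$ is a nonempty interval whose upper endpoint has $s=s_*<1$. Fix $P_0=(a_0,s_0)\in\Omega\cap H$, and let
\[
\C=\W^*\cup(H\cap\{s\ge s_*\}).
\]
This $F_\sigma$ set is convex. Indeed, $\C\cap H$ is an interval. Let $P'\in[P_0,(D,1)]$ and $P_1\in\W^*\setminus H$. Each point of $(P',P_1)$ lies on a segment parallel to $H$ that joins $[P_0,P_1]$ to $[(D,1),P_1]$, so it belongs to $\W^*$ by (C2).

By (C3) and (C2), $\W^*$ contains $(s,s)$ for $s_0\le s\le1$. Thus Proposition \ref{prop:main} applies to $\C$ and gives $E'$ with $\Omega_{E'}=\C$.

As in Case 1, $\Sigma\setminus\{(D,1)\}\subset\Omega$. No point $P_1\in\Omega$ lies strictly below $H$. Otherwise $[P_1,(D,1))\subset\Omega$ by (C2), and then $\Omega$ would contain points of $H$ arbitrarily close to $(D,1)$.

Take $E''$ from Lemma \ref{lem:exc}(iii), with the closed or open version of $J$ according as $\Omega\cap H$ does or does not contain its upper endpoint. Then $P_0\in\Omega_{E''}$, so $(D,1)\notin\Omega_{E''}$ by convexity. It follows that $\Omega_{E'\cup E''}=\C\cap\Omega_{E''}=\Omega$. \qed

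\subsection{Proof of Theorem \ref{thm:main}(ii)}
Necessity was shown in \S\ref{sec:nec}. Given $\W$ as in the statement, its union with the off-diagonal part of $\Q(0,0)$ satisfies (C1)--(C3). By (i) this union equals $\T_{E'}$ for some $E'$. The set $\{2^{-k}:k\ge0\}$ has type set $[Q_1,Q_{2,0})$, by \cite{Cal} and \S\ref{sec:nec}. Adding it to $E'$ gives type set $\W$. \qed

\subsection{Proof of Theorem \ref{thm:local}(ii)}
First let $\beta=1$. Then $\Omega$ is the union of $\{s\ge1\}\setminus\Sigma$ and a convex set $J\subset\Sigma$ that is empty or contains $(D,1)$. For $d\ge3$ we use Lemma \ref{lem:exc}(ii), together with \eqref{RSthm} and \eqref{sandwich}. For $d=2$ we take $E=[1,2]$ if $J=\emptyset$, and otherwise apply Proposition \ref{prop:main} with $\C=\{s\ge1\}$.

Now let $\beta<1$. By (L1) and convexity,
\[
\{(a,s)\in S:s>\beta,\ a\ge\beta,\ a>0\}\subset\Omega\subset\{s\ge\beta\}.
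\]
In particular $\Omega=\W^*$. If $\Omega$ meets the line $s=\beta$, then by (L2) and (L3) it contains $[\beta,D]\times\{\beta\}$. Hence $(a,s)\in\Omega$ implies $(D,s)\in\Omega$, and also $(s,s)\in\Omega$ when $s\le D$.

Suppose that a segment with endpoints in $\Omega$ crosses the line $s=a$ at $(c,c)$. Then either $c>\beta$, or $c=\beta$ and an endpoint has $s=\beta$. In both cases $(c,c)\in\Omega$. Since $\Omega\cap S_+$ and $\Omega\cap S_-$ are convex, $\Omega$ is convex. Proposition \ref{prop:main} now gives $E\subset[1,2]$ with $\Omega_E=\Omega$. \qed

\end{document}
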